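\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A Short Proof of the Yang--Baxter Equations for Metaplectic Ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metaplectic ice of Cartan type C has two kinds of rows, $\Delta$ and $\Gamma$, and its solvability amounts to four Yang--Baxter equations. Gray~\cite{Gray} proved these, building on~\cite{BBB}, by examining $32$ cases and many subcases for each equation. We give a short proof that uses only matrix multiplication. The equation of type $\Delta\Delta$ reduces to commutation rules for a few $2\times2$ matrices. The other three follow from it by rotating the $R$-vertex three times through a right angle. The argument covers every degree $n$, odd or even.
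\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Yang--Baxter equation is a local identity among Boltzmann weights that allows two rows of a lattice model to be exchanged. Since the work of Baxter~\cite{Baxter}, it has been the standard source of functional equations for partition functions. This paper concerns the Yang--Baxter equations for metaplectic ice, a six-vertex model whose weights involve Gauss sums and a statistic, called charge, taken modulo an integer $n$.

We first recall how these equations were found. Brubaker, Bump, and Friedberg~\cite{BBF} treated $n=1$. Models for general $n$, with rows of two types $\Gamma$ and $\Delta$, were introduced in~\cite{BBCFG}. Brubaker, Buciumas, and Bump~\cite{BBB} adjusted the weights and proved the equation for two $\Gamma$ rows. They also identified its $R$-matrix as a twist of the one for quantum affine $\mathfrak{gl}(1|n)$, while pointing out that this does not imply the equation, since no module was known for the vertical edges. In Cartan type C the two kinds of rows alternate, so an equation is needed for each of the four ordered pairs of types. The main theorem of Gray~\cite[Theorem~2]{Gray} supplies them. Its proof quotes the $32$ cases of~\cite{BBB} and tabulates $96$ more, many with subcases. The theorem is the tool behind the functional equations of~\cite{Gray} and the duality of~\cite{BBBGray}.

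Later proofs replace charge by color. Brubaker, Buciumas, Bump, and Gustafsson~\cite{BBBG1, BBBG2} use auxiliary equations in which the $R$-vertex changes from one column to the next; in~\cite{BBBG1} these are reduced to a verification with a bounded number of colors. The work closest to ours is that of Gustafsson and Westerlund~\cite{GW}, who obtain all four types for a larger family of colored models. They deduce one mixed type from the other three, and their treatment of the mixed equations must account for closed loops of color.

In this paper, we verify one equation and deduce the other three. For type $\Delta\Delta$, the spectral parameters factor out. What remains follows from four monomial commutation rules and the relation
\[
	EF-vFE=(1-v)K
\]
among $2\times2$ matrices. Next, the $\Gamma$ weights and the $\Delta$ weights are transposed inverses of each other, up to diagonal factors and a rescaling of the spectral parameter. Inverting one row of a Yang--Baxter equation rotates its $R$-vertex through a right angle, and this gives the implications
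\[
	\Delta\Delta\ \Longrightarrow\ \Gamma\Delta\ \Longrightarrow\ \Gamma\Gamma\ \Longrightarrow\ \Delta\Gamma .
\]
The largest calculation is one identity between $4\times4$ block matrices, which is displayed in full. We never evaluate a sum over charges, and we use no result from the papers above.

Several of the ingredients are familiar. The matrix form of the equation is that of~\cite{FRT}. The passage to a transposed inverse is the crossing argument from the theory of quantum groups~\cite{FRT, FR}. Writing an $R$-matrix as a constant matrix plus a multiple of the flip goes back to Jimbo~\cite{Jimbo}. Our rescaling of the weights is a variant of the change of basis in~\cite{BBB}, and our cyclic relabeling of charges corresponds to the passage to colors in~\cite{BBBG1, BBBG2}. What we add are the explicit inversion identities of Lemma~\ref{L:inverse} and the resulting reduction of all four equations to one small calculation.

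The paper is arranged as follows. In Section~\ref{S:weights}, we list the Boltzmann weights, and in Section~\ref{S:YBE}, we state the theorem. In Section~\ref{S:prelim}, we rewrite it in terms of matrices. In Section~\ref{S:DD}, we prove it for type $\Delta\Delta$, and in Section~\ref{S:rotate}, for the other types. Section~\ref{S:further} contains two questions.

\section{The Boltzmann Weights}
\label{S:weights}

Let $n$ be a positive integer and $v\in\mathbb{C}$. Let $g\colon\mathbb{Z}/n\mathbb{Z}\to\mathbb{C}$ satisfy
\begin{equation}
\label{E:g}
	g(0)=-v,\qquad g(a)g(-a)=v\quad\text{for $a\not\equiv0$}.
\end{equation}
For a statement $P$, we write $[P]$ for $1$ if $P$ is true and for $0$ otherwise.

A vertical edge carries a \textbf{spin} $+$ or $-$. A horizontal edge carries a \textbf{decorated spin}, that is, a spin together with a charge modulo $n$. Each type of row uses $n+1$ decorated spins:
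\[
	\text{$\Delta$ ice:}\quad {+0},\,-1,\ldots,-n;
	\qquad\qquad
	\text{$\Gamma$ ice:}\quad {-0},\,+1,\ldots,+n.
\]
A vertex in a row of type $X$ with \textbf{spectral parameter} $z\in\mathbb{C}^{\times}$ has the weight $\wt^X_z$ in Table~\ref{T:ice}. Its edges are listed in the order left, top, right, bottom. In all of our tables, unlisted configurations have weight zero.

\begin{table}[ht]
\caption{Weights of $\Delta$ ice and $\Gamma$ ice. Here $a$ and $a+1$ are reduced into $[1,n]$.}
\label{T:ice}
$\begin{array}{c@{\qquad}ll@{\qquad}ll}
\toprule
 & \Delta & & \Gamma & \\
\midrule
a_1 & (+0,+,+0,+) & 1 & (+(a{+}1),+,+a,+) & 1\\
a_2 & (-a,-,-(a{+}1),-) & g(a)z & (-0,-,-0,-) & z\\
b_1 & (+0,-,+0,-) & 1 & (+(a{+}1),-,+a,-) & g(a)\\
b_2 & (-a,+,-(a{+}1),+) & z & (-0,+,-0,+) & z\\
c_1 & (-n,+,+0,-) & (1-v)z & (-0,+,+n,-) & (1-v)z\\
c_2 & (+0,-,-1,+) & 1 & (+1,-,-0,+) & 1\\
\bottomrule
\end{array}$
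\end{table}

\section{The Yang--Baxter Equation}
\label{S:YBE}

An \textbf{$R$-vertex} of type $XY$ is a crossing of two rows. One has type $X$ and parameter $z_1$ and runs from southwest to northeast. The other has type $Y$ and parameter $z_2$ and runs from northwest to southeast. We list the four edges clockwise, starting at the southwest, and we put
\[
	x=z_1^n,\qquad y=z_2^n,\qquad a^*=n+1-a.
\]
Table~\ref{T:R} gives the weights $\wt^{XY}$ of~\cite[Table~2]{Gray} in this notation. Two charges in $[1,n]$ have sum congruent to $1$ exactly when they are $a$ and $a^*$ for some $a$.

\begin{table}[ht]
\caption{Weights of the $R$-vertices. Here $a,b\in[1,n]$ with $a\neq b$, and $e\in[1,n-1]$ is congruent to $b-a$ modulo $n$.}
\label{T:R}
\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{ll@{\qquad}ll}
\toprule
\Delta\Delta & & \Delta\Gamma & \\
\midrule
(+0,+0,+0,+0) & x-vy & (+0,-0,+0,-0) & y-v^{n+1}x\\
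(-a,-a,-a,-a) & y-vx & (-a,+a^*,-a,+a^*) & v^{n-1}x-y\\
(+0,-a,+0,-a) & v(x-y) & (+0,+a,+0,+a) & y-v^nx\\
(-a,+0,-a,+0) & x-y & (-a,-0,-a,-0) & y-v^nx\\
(-a,-b,-a,-b) & g(a-b)(x-y) & (-a,+b^*,-a,+b^*) & (y-v^nx)/g(a-b)\\
(-a,+0,+0,-a) & (1-v)z_1^{n-a+1}z_2^{a-1} & (-a,+a^*,+0,-0) & (1-v)v^{n-a}z_1^{n-a+1}z_2^{a-1}\\
(+0,-a,-a,+0) & (1-v)z_1^{a-1}z_2^{n-a+1} & (+0,-0,-a,+a^*) & (1-v)v^{a-1}z_1^{a-1}z_2^{n-a+1}\\
(-a,-b,-b,-a) & (1-v)z_1^{e}z_2^{n-e} & (-a,+a^*,-b,+b^*) & (1-v)v^{e-1}z_1^{e}z_2^{n-e}\\
\midrule
\Gamma\Gamma & & \Gamma\Delta & \\
\midrule
(-0,-0,-0,-0) & x-vy & (-0,+0,-0,+0) & x-y\\
(+a,+a,+a,+a) & y-vx & (+a,-a^*,+a,-a^*) & v^2y-x\\
(-0,+a,-0,+a) & x-y & (-0,-a,-0,-a) & x-vy\\
(+a,-0,+a,-0) & v(x-y) & (+a,+0,+a,+0) & x-vy\\
(+a,+b,+a,+b) & g(b-a)(x-y) & (+a,-b^*,+a,-b^*) & g(a-b)(x-vy)\\
(+a,-0,-0,+a) & (1-v)z_1^{n-a}z_2^{a} & (+a,-a^*,-0,+0) & (1-v)z_1^{n-a}z_2^{a}\\
(-0,+a,+a,-0) & (1-v)z_1^{a}z_2^{n-a} & (-0,+0,+a,-a^*) & (1-v)z_1^{a}z_2^{n-a}\\
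(+a,+b,+b,+a) & (1-v)z_1^{e}z_2^{n-e} & (+a,-a^*,+b,-b^*) & (v-1)v^{[a<b]}z_1^{e}z_2^{n-e}\\
\bottomrule
\end{array}$
\end{table}

\begin{theorem}[Yang--Baxter equation, {\cite[Theorem~2]{Gray}}]
\label{thm:YBE}
For each of the four types $XY$ and all exterior spins $\varepsilon_1,\ldots,\varepsilon_6$,
\begin{equation}
\label{E:YBE}
\begin{split}
	&\sum_{\alpha_1,\alpha_2,\alpha_3}
	\wt^{XY}(\varepsilon_1,\varepsilon_2,\alpha_1,\alpha_2)\,
	\wt^X_{z_1}(\alpha_1,\varepsilon_3,\varepsilon_4,\alpha_3)\,
	\wt^Y_{z_2}(\alpha_2,\alpha_3,\varepsilon_5,\varepsilon_6)\\
	&\qquad=\sum_{\omega_1,\omega_2,\omega_3}
	\wt^Y_{z_2}(\varepsilon_2,\varepsilon_3,\omega_2,\omega_3)\,
	\wt^X_{z_1}(\varepsilon_1,\omega_3,\omega_1,\varepsilon_6)\,
	\wt^{XY}(\omega_1,\omega_2,\varepsilon_4,\varepsilon_5).
\end{split}
\end{equation}
Here subscripts $1,4$ mark decorated spins of type $X$, subscripts $2,5$ mark decorated spins of type $Y$, and subscripts $3,6$ mark vertical spins.
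\end{theorem}

\begin{remark}
In~\cite{Gray}, an edge may also carry $+a$ in $\Delta$ ice, or $-a$ in $\Gamma$ ice, with $n\nmid a$. Such a spin passes unchanged through any ordinary vertex of nonzero weight, and it gives an $R$-vertex weight zero. Both rows meet the $R$-vertex, so these spins contribute nothing to either side of~\eqref{E:YBE}.
\end{remark}

We may assume that $v\neq0$. Indeed, every solution of~\eqref{E:g} with $v=0$ is a limit of solutions with $v\neq0$, and the weights are polynomials in $v$ and the values of $g$. The only exception is type $\Delta\Gamma$ with $n>1$, whose weights are not defined at $v=0$.

The proof has three steps, which occupy the next three sections.
\begin{enumerate}
\item[\textbf{1.}] Rescale the weights and collect the vertical spins into $2\times2$ matrices.
\item[\textbf{2.}] For type $\Delta\Delta$, factor out the spectral parameters and check the identity that is left.
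\item[\textbf{3.}] Invert one row and rotate the $R$-vertex. Do this three times.
\end{enumerate}

\section{Algebraic Preliminaries}
\label{S:prelim}

Put $d(\pm a)=a$ for $a\in[1,n]$, and put $d(+0)=1$ and $d(-0)=n$. Whenever a row with parameter $z$ passes through a vertex, with $\alpha$ on the left and $\beta$ on the right, multiply the weight of that vertex by $z^{d(\alpha)-d(\beta)}$. An $R$-vertex thus receives two factors. Also divide the $\Gamma$ weights of Table~\ref{T:ice} by $z$. The contributions of the interior edges cancel, so both sides of~\eqref{E:YBE} are multiplied by the same nonzero number. It therefore suffices to prove the theorem for these \textbf{modified weights}.

Label the decorated spins by $I=\{0,1,\ldots,n\}$. The spins $+0$ and $-0$ have label $0$. For $a\in[1,n]$, the spin $-a$ of $\Delta$ ice has label $a$, and the spin $+a$ of $\Gamma$ ice has label $a^*$.

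For fixed labels $i$ on the left and $k$ on the right, the modified weights of an ordinary vertex form a $2\times2$ matrix. Its row is the top spin and its column is the bottom spin, each in the order $+,-$. For $z=z_1$, we call this matrix $\Delta(x)_{ik}$ or $\Gamma(x)_{ik}$. Let
\[
	E=\begin{pmatrix}0&1-v\\0&0\end{pmatrix},\qquad
	F=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
	K_a=\begin{pmatrix}1&0\\0&g(a)\end{pmatrix},\qquad
	N=\begin{pmatrix}1&0\\0&v\end{pmatrix},
\]
and let $K=K_0$. By Table~\ref{T:ice}, all entries of $\Delta(x)$ and $\Gamma(x)$ vanish except for the following:
\begin{equation}
\label{E:T}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
	(i,k) & (0,0) & (0,1) & (n,0) & (n,1) & (i,i+1),\ 0<i<n\\
	\hline
	\Delta(x)_{ik} & 1 & F & xE & xK & K_i\\
	\Gamma(x)_{ik} & 1 & E & x^{-1}F & x^{-1}K & K_{-i}
\end{array}
\end{equation}
We have $E^2=F^2=0$, $EF=\diag(1-v,0)$, and $FE=\diag(0,1-v)$. Moreover,
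\begin{gather}
	K_aE=E,\qquad EK_a=g(a)E,\qquad FK_a=F,\qquad K_aF=g(a)F,\label{E:KE}\\
	EF-vFE=(1-v)K.\label{E:EF}
\end{gather}

We turn to the $R$-vertices. Write $\langle\xi,\eta\rangle_{ij}$ for $\xi$ if $i>j$ and for $\eta$ if $i\leq j$. The first five weights of each type in Table~\ref{T:R} are unchanged by the modification. In the last three, the monomials in $z_1,z_2$ become $x$, $y$, $\langle x,y\rangle_{ab}$ if $X=\Delta$, and they become $y$, $x$, $\langle x,y\rangle_{ab}$ if $X=\Gamma$. The resulting functions $R^{XY}_{x,y}$ on $I^4$ are shown in Table~\ref{T:mod}, where
\[
	s_i=(-1)^{[i>0]},\qquad
	\nu_i=v^{[i=0]},\qquad
	\gamma_{ij}=\begin{cases}g(i-j)&\text{if $i,j>0$,}\\1&\text{otherwise.}\end{cases}
\]

\begin{table}[ht]
\caption{The modified weights $R^{XY}_{x,y}$. Here $m>0$ and $i\neq j$. The last column gives the value at $(i,j,j,i)$ if $X=Y$, and at $(i,i,j,j)$ if $X\neq Y$.}
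\label{T:mod}
\renewcommand{\arraystretch}{1.3}
$\begin{array}{c@{\qquad}llll}
\toprule
XY & (0,0,0,0) & (m,m,m,m) & (i,j,i,j) & (i,j,j,i)\text{ or }(i,i,j,j)\\
\midrule
\Delta\Delta & x-vy & y-vx & \nu_i\gamma_{ij}(x-y) & (1-v)\langle x,y\rangle_{ij}\\
\Gamma\Delta & x-y & v^2y-x & \gamma_{ji}(x-vy) & (v-1)s_is_j\nu_j^{-1}\langle vy,x\rangle_{ij}\\
\Gamma\Gamma & x-vy & y-vx & \nu_j\gamma_{ij}(x-y) & (1-v)\langle y,x\rangle_{ij}\\
\Delta\Gamma & y-v^{n+1}x & v^{n-1}x-y & \gamma_{ij}^{-1}(y-v^nx) & (1-v)v^{j-i-1}\nu_j\langle v^nx,y\rangle_{ij}\\
\bottomrule
\end{array}$
\end{table}

By a \textbf{block matrix} we mean an $I\times I$ matrix whose entries are complex $2\times2$ matrices. A function $R\colon I^4\to\mathbb{C}$ \textbf{exchanges} the ordered pair $(A,B)$ of block matrices if
\begin{equation}
\label{E:RTT}
	\sum_{p,q\in I}R(i,j,p,q)\,A_{pk}B_{ql}
	=\sum_{p,q\in I}B_{jq}A_{ip}\,R(p,q,k,l)
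	\qquad\text{for all $i,j,k,l\in I$.}
\end{equation}
The sums over $\alpha_3$ and $\omega_3$ in~\eqref{E:YBE} are products of $2\times2$ matrices. So Theorem~\ref{thm:YBE} says that \emph{$R^{XY}_{x,y}$ exchanges $(X(x),Y(y))$ for all $x,y\in\mathbb{C}^{\times}$.}

\section{The Equation for \texorpdfstring{$\Delta\Delta$}{Delta-Delta} Ice}
\label{S:DD}

Put $\kappa_{00}=1$, and put $\kappa_{ij}=\nu_i\gamma_{ij}$ for all other $i,j\in I$. Thus $\kappa_{i0}=1$, $\kappa_{0j}=v$, and $\kappa_{ij}=g(i-j)$ for $i,j>0$. The first line of Table~\ref{T:mod} is then the single formula
\begin{equation}
\label{E:RDD}
	R^{\Delta\Delta}_{x,y}(i,j,k,l)
	=(x-y)\kappa_{ij}\,\delta_{ik}\delta_{jl}
	+(1-v)\langle x,y\rangle_{ij}\,\delta_{il}\delta_{jk},
\end{equation}
where $\delta_{ik}=[i=k]$. Let $L$ be the block matrix
\[
	L=\begin{pmatrix}1&F\\E&K\end{pmatrix}\oplus K_1\oplus\cdots\oplus K_{n-1},
\]
and let $\prec$ be the order $1\prec0\prec2\prec3\prec\cdots\prec n$ on $I$.

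\begin{lemma}
\label{L:constant}
For all $i,j,k,l\in I$,
\begin{equation}
\label{E:constant}
	\kappa_{ij}L_{ik}L_{jl}+(1-v)[j\prec i]\,L_{jk}L_{il}
	=\kappa_{kl}L_{jl}L_{ik}+(1-v)[k<l]\,L_{jk}L_{il}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Case 1:} all four indices lie in $\{0,1\}$. Order the pairs of indices as $00,01,10,11$, and let $M$ have the entry $L_{ik}L_{jl}$ in row $ij$ and column $kl$. By~\eqref{E:KE},
\[
	M=\begin{pmatrix}
	1&F&F&0\\
	E&K&FE&F\\
	E&EF&K&-vF\\
	0&-vE&E&K^2
	\end{pmatrix}.
\]
The two sides of~\eqref{E:constant} are the entries in row $ji$ and column $kl$ of
\[
	\begin{pmatrix}1&0&0&0\\0&0&1&0\\0&v&1-v&0\\0&0&0&-v\end{pmatrix}M
	\qquad\text{and}\qquad
	M\begin{pmatrix}1&0&0&0\\0&1-v&1&0\\0&v&0&0\\0&0&0&-v\end{pmatrix}.
\]
Using~\eqref{E:EF} once in each product, we find that both are equal to
\[
	\begin{pmatrix}
	1&F&F&0\\
	E&EF&K&-vF\\
	E&vK+(1-v)EF&EF&v^2F\\
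	0&v^2E&-vE&-vK^2
	\end{pmatrix}.
\]

\textbf{Case 2:} some index is at least $2$. Divide $I$ into the parts $\{0,1\},\{2\},\ldots,\{n\}$. If $L_{jk}L_{il}\neq0$, then $j,k$ share a part and $i,l$ share a part. If these two parts differ, then $[j\prec i]=[k<l]$, because the two orders rank the parts alike. If they coincide, then $i=j=k=l$ and both brackets vanish. Hence the terms with brackets cancel, and we must show that
\[
	\kappa_{ij}L_{ik}L_{jl}=\kappa_{kl}L_{jl}L_{ik}.
\]
This is clear if either factor is zero. It is also clear if $(i,j)=(k,l)$, since both factors are then diagonal. Otherwise one factor is $L_{01}=F$ or $L_{10}=E$, and the other is $L_{a+1,a+1}=K_a$ with $0<a<n$. The equations to be shown are then
\[
	K_aF=g(a)FK_a,\quad
	g(a)K_aE=EK_a,\quad
	vFK_a=g(-a)K_aF,\quad
	g(-a)EK_a=vK_aE,
\]
and they follow from~\eqref{E:KE} and~\eqref{E:g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:YBE} for type $\Delta\Delta$]
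Let $i\mapsto i'$ be the permutation of $I$ that fixes $0$ and sends $1\mapsto2\mapsto\cdots\mapsto n\mapsto1$. Then $\kappa_{i'j'}=\kappa_{ij}$, and~\eqref{E:T} says that $\Delta(x)_{ik}=x^{[i=n]}L_{i'k}$. Substitute this and~\eqref{E:RDD} into~\eqref{E:RTT}, and divide by $x^{[i=n]}y^{[j=n]}$. The equation to be proved becomes
\begin{equation}
\label{E:reduced}
	(x-y)\kappa_{i'j'}L_{i'k}L_{j'l}+(1-v)\,c\,L_{j'k}L_{i'l}
	=(x-y)\kappa_{kl}L_{j'l}L_{i'k}+(1-v)\langle x,y\rangle_{lk}L_{j'k}L_{i'l},
\end{equation}
where $c=\langle x,y\rangle_{ij}\,(x/y)^{[j=n]-[i=n]}$. We claim that
\[
	\langle x,y\rangle_{lk}=y+(x-y)[k<l],\qquad c=y+(x-y)[j'\prec i'].
\]
The first formula is the definition. The second holds if $i,j<n$ or $i=j$, because then $j<i$ is equivalent to $j'\prec i'$. If $i<j=n$, then $c=x$, and if $j<i=n$, then $c=y$. These values agree with the claim, since $n'=1$ is the least element for $\prec$.

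After the term $(1-v)yL_{j'k}L_{i'l}$ is canceled from both sides, equation~\eqref{E:reduced} is therefore $x-y$ times equation~\eqref{E:constant} for the indices $i',j',k,l$.
\end{proof}

\section{The Equations for \texorpdfstring{$\Gamma\Delta$, $\Gamma\Gamma$, and $\Delta\Gamma$}{Gamma-Delta, Gamma-Gamma, and Delta-Gamma} Ice}
\label{S:rotate}

We begin by showing that each type of ice inverts the other.

\begin{lemma}[Inversion]
\label{L:inverse}
For all $i,j\in I$,
\[
	\sum_{k\in I}s_k\,\Delta(x/v)_{ik}\,\Gamma(x)_{jk}=\delta_{ij}\,s_iN,
	\qquad
	\sum_{k\in I}v^{-k}\,\Gamma(v^nx)_{ik}\,\Delta(x)_{jk}=\delta_{ij}\,v^{-i-1}N.
\]
\end{lemma}

\begin{proof}
For $0<m<n$, row $m$ of either matrix in~\eqref{E:T} is supported in column $m+1$, and no other row meets that column. Since $K_mK_{-m}=N$ by~\eqref{E:g}, both identities hold unless $i,j\in\{0,n\}$. For those indices, the left sides form the matrices
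\[
	\begin{pmatrix}
	1-FE&(F-FK)/x\\
	x(E-KE)/v&(EF-K^2)/v
	\end{pmatrix},
	\qquad
	\begin{pmatrix}
	1+EF/v&x(E+EK/v)\\
	(F+KF/v)/(v^nx)&(FE+K^2/v)/v^n
	\end{pmatrix}.
\]
The off-diagonal entries vanish by~\eqref{E:KE}. Inserting the values of $EF$, $FE$, and $K^2=\diag(1,v^2)$ gives $\diag(N,-N)$ and $\diag(v^{-1}N,v^{-n-1}N)$, as required.
\end{proof}

The matrix $N$ commutes with every $K_a$, while $N^{-1}EN=vE$ and $N^{-1}FN=v^{-1}F$. So~\eqref{E:T} gives
\begin{equation}
\label{E:N}
	N^{-1}\Delta(y)_{ik}N=\frac{\nu_k}{\nu_i}\,\Delta(y)_{ik},
	\qquad
	N^{-1}\Gamma(y)_{ik}N=\frac{\nu_i}{\nu_k}\,\Gamma(y)_{ik}.
\end{equation}
The next lemma is the crossing argument, in a form that allows for these diagonal factors.

\begin{lemma}[Rotation]
\label{L:rotate}
Let $A$, $B$, $C$ be block matrices, let $D$ be an invertible $2\times2$ matrix, and let $u_i,\theta_i\in\mathbb{C}^{\times}$ for $i\in I$. Suppose that, for all indices,
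\[
	\sum_{k\in I}u_kB_{ik}C_{jk}=\delta_{ij}u_iD,
	\qquad
	D^{-1}A_{ik}D=\frac{\theta_i}{\theta_k}A_{ik}.
\]
If $R$ exchanges $(A,B)$, then $(C,A)$ is exchanged by
\[
	R'(i,j,k,l)=\frac{u_i\theta_l}{u_k}\,R(j,k,l,i).
\]
\end{lemma}

\begin{proof}
By the first hypothesis, $B$ has a right inverse with entries
\[
	(B^{-1})_{kp}=\frac{u_k}{u_p}\,C_{pk}D^{-1}.
\]
This is also a left inverse, because $B$ is a square complex matrix of size $2(n+1)$.

Regard $R$ as a matrix with rows $(i,j)$ and columns $(k,l)$. Let $A_1$ and $B_2$ be the matrices of that shape with entries $A_{ik}\delta_{jl}$ and $\delta_{ik}B_{jl}$. Then~\eqref{E:RTT} reads $RA_1B_2=B_2A_1R$, so that $B_2^{-1}RA_1=A_1RB_2^{-1}$. In row $(j,k)$ and column $(l,i)$, this says
\[
	\sum_{p,q}\frac{u_k}{u_p}\,R(j,p,q,i)\,C_{pk}D^{-1}A_{ql}
	=\sum_{p,q}\frac{u_p}{u_i}\,R(q,k,l,p)\,A_{jq}C_{ip}D^{-1}.
\]
Multiply on the right by $(u_i\theta_l/u_k)D$ and use the second hypothesis. The result is
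\[
	\sum_{p,q}R'(i,j,p,q)\,C_{pk}A_{ql}=\sum_{p,q}A_{jq}C_{ip}\,R'(p,q,k,l).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:YBE} for the remaining types]
We apply Lemma~\ref{L:rotate} three times. Each time, its two hypotheses are supplied by Lemma~\ref{L:inverse} and~\eqref{E:N}. A cyclic shift of the four arguments preserves the patterns $(i,i,i,i)$ and $(i,j,i,j)$, and it interchanges the patterns $(i,j,j,i)$ and $(i,i,j,j)$. So if $R$ is a line of Table~\ref{T:mod}, then $R'$ vanishes outside the patterns of the next line. We list its values on those patterns in the order of the columns.

\textbf{From $\Delta\Delta$ to $\Gamma\Delta$.} Take $(A,B,C)=(\Delta(y),\Delta(x/v),\Gamma(x))$ and $R=R^{\Delta\Delta}_{y,x/v}$, with $u_i=s_i$, $\theta_i=\nu_i^{-1}$, and $D=N$. The values of $-vR'$ are
\[
	-(y-x),\qquad
	-v(x/v-vy),\qquad
	-v\gamma_{ji}(y-x/v),\qquad
	-v(1-v)s_is_j\nu_j^{-1}\langle y,x/v\rangle_{ij}.
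\]
Thus $-vR'=R^{\Gamma\Delta}_{x,y}$, and this function exchanges $(\Gamma(x),\Delta(y))$ for all $x,y\in\mathbb{C}^{\times}$.

\textbf{From $\Gamma\Delta$ to $\Gamma\Gamma$.} Take $(A,B,C)=(\Gamma(y),\Delta(x/v),\Gamma(x))$ and $R=R^{\Gamma\Delta}_{y,x/v}$, with $u_i=s_i$, $\theta_i=\nu_i$, and $D=N$. The values of $-R'$ are
\[
	-v(y-x/v),\qquad
	-(vx-y),\qquad
	-\nu_j\gamma_{ij}(y-x),\qquad
	(1-v)\langle x,y\rangle_{ji}.
\]
Thus $-R'=R^{\Gamma\Gamma}_{x,y}$, and this function exchanges $(\Gamma(x),\Gamma(y))$ for all $x,y\in\mathbb{C}^{\times}$.

\textbf{From $\Gamma\Gamma$ to $\Delta\Gamma$.} Take $(A,B,C)=(\Gamma(y),\Gamma(v^nx),\Delta(x))$ and $R=R^{\Gamma\Gamma}_{y,v^nx}$, with $u_i=v^{-i}$, $\theta_i=\nu_i$, and $D=v^{-1}N$. The values of $v^{-1}R'$ are
\[
	y-v^{n+1}x,\qquad
	v^{n-1}x-y,\qquad
	v^{-1}\nu_i\nu_j\gamma_{ji}(y-v^nx),\qquad
	(1-v)v^{j-i-1}\nu_j\langle v^nx,y\rangle_{ij}.
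\]
By~\eqref{E:g}, we have $\nu_i\nu_j\gamma_{ij}\gamma_{ji}=v$ whenever $i\neq j$. Thus $v^{-1}R'=R^{\Delta\Gamma}_{x,y}$, and this function exchanges $(\Delta(x),\Gamma(y))$. All four types are now proved.
\end{proof}

\section{Further Questions}
\label{S:further}

The functional equations in~\cite{Gray} combine Theorem~\ref{thm:YBE} with the caduceus and fish relations at the bends of the lattice, which we have not revisited. The caduceus contains one $R$-vertex of each type. Since these are rotations of a single vertex, that relation may also have a proof without cases.

The colored models of~\cite{BBBG2, GW} allow more general twisting parameters than the values $g(a-b)$. It is natural to ask whether an analogue of Lemma~\ref{L:inverse} reduces all of their equations, including those with three $R$-vertices, to a single type.

\end{document}
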